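# Boundary curvature and the fractional Brezis–Nirenberg problem with mixed boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $(-\Delta)^su=\lambda u+u^{2_s^*-1}$ for the spectral fractional Laplacian with mixed Dirichlet–Neumann conditions, for all $N\ge2$ and $0<s<1$. Ground states exist for every real $\lambda$ below the first eigenvalue if and only if $s>1/2$, $N\ge3$, and the Neumann boundary has a point of positive mean curvature. For every $N\ge3$ and $s\ge1/2$ we construct smooth domains on which there is no positive solution for small $\lambda>0$. These results extend and correct a theorem of Colorado and Ortega.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain with $\partial\Omega=\Sigma_{\mathcal D}\sqcup\Sigma_{\mathcal N}$. We assume that both parts have positive measure, that $\Sigma_{\mathcal N}$ is relatively open, and that the interface is smooth. Let $A=-\Delta$ with Dirichlet conditions on $\Sigma_{\mathcal D}$ and Neumann conditions on $\Sigma_{\mathcal N}$. For $0<s<1$, let $\Lambda$ be the first eigenvalue of the spectral power $A^s$, and put
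$$a=1-2s,\qquad \gamma=\frac{N-2s}2,\qquad p=\frac N\gamma,\qquad q=p-1 .$$
We consider weak solutions $u\in D(A^{s/2})$ of
$$A^su=\lambda u+u^q,\qquad u>0\ \text{ in }\Omega. \tag{$P_\lambda$}$$
A *ground state* is a solution that attains
$$S_\lambda=\inf_{u\ne0}\frac{\|A^{s/2}u\|_2^2-\lambda\|u\|_2^2}{\|u\|_p^2}.$$

### Previous results

For $1/2<s<1$ and $N\ge4s$, Colorado and Ortega [CO, Theorem 1.1] state that $(P_\lambda)$

1. has no solution for $\lambda\ge\Lambda$;
2. has a solution for $0<\lambda<\Lambda$;
3. has a solution for $\lambda=0$ if $\Sigma_{\mathcal D}$ is small enough.

To our knowledge this is the strongest statement on $(P_\lambda)$ in the literature. Later work, also for $s>1/2$, treats concave–convex terms [Or], weights [OVW], and multiplicity near higher eigenvalues [CMOV].

The use of positive mean curvature to produce ground states is due to Adimurthi–Mancini [AM] and Wang [Wa] for $s=1$. For the pure Neumann spectral operator, see Ustinov [U] ($s>1/2$, $N\ge3$) and Jin–Sun [JS] ($s=1/2$, $N\ge5$).

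### New results

Let $H$ be the average of the principal curvatures of $\partial\Omega$, so that $H=1$ for the unit ball, and let $H_*=\sup_{\Sigma_{\mathcal N}}H$. Let $S$ be the sharp fractional Sobolev constant of $\mathbb R^N$. Define
$$S_+=2^{-2s/N}S,\qquad \lambda_*=\inf\{\lambda\in\mathbb R:S_\lambda<S_+\}.$$

**Theorem 1.** *Let $N\ge2$ and $0<s<1$. Then $\lambda_*\le\Lambda-S_+|\Omega|^{-2s/N}$. Problem $(P_\lambda)$ has a ground state for $\lambda_*<\lambda<\Lambda$, no ground state for $\lambda<\lambda_*$, and no solution for $\lambda\ge\Lambda$. Moreover:*

*(a) $\lambda_*=-\infty$ if and only if $s>1/2$, $N\ge3$ and $H_*>0$.*

*(b) $\lambda_*\le0$ if $s<1/2$. The same holds if $N\ge4s$ and $H$ vanishes at a point of $\Sigma_{\mathcal N}$.*

*(c) If $s=1/2$, then $\lambda_*\le-c_NH_*$, where $c_N=\dfrac{(N-1)\Gamma(\frac{N+1}2)}{N\sqrt\pi\,\Gamma(\frac N2)}$.*

Under the conditions in (a), $(P_\lambda)$ is therefore solvable exactly when $-\infty<\lambda<\Lambda$, and $N\ge4s$ is not needed. The condition $H_*>0$ holds on a ball with an arbitrarily small Neumann part. On any domain it holds when $|\Sigma_{\mathcal D}|<|\{H>0\}|$. This makes the smallness in statement 3 explicit and extends that statement to all $\lambda<\Lambda$.

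Part (a) also determines exactly when the optimal inequality
$$S_+\|u\|_p^2\le\|A^{s/2}u\|_2^2+C\|u\|_2^2$$
holds for some $C$: it holds in all the remaining cases.

The curvature hypotheses cannot be dropped, even if solutions of arbitrary energy are allowed.

**Theorem 2.** *Let $N\ge3$ and $1/2\le s<1$. There is $c>0$ with the following property. For each $0<h<c$ there is a smooth bounded domain $\Omega_h$, whose Neumann part is a spherical cap with $H\equiv-h$, on which $(P_\lambda)$ has no solution for $0\le\lambda\le ch$.*

Thus statement 2 above is false without a geometric assumption, for every pair $(N,s)$ that it covers. The computation in [CO, Proposition 4.2] omits a curvature term of order $\varepsilon$, which dominates the gain $\lambda\varepsilon^{2s}$. Theorem 1 proves statement 2 whenever $H\ge0$ at some point of $\Sigma_{\mathcal N}$. Together, the two theorems give the following.

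**Corollary.** *Let $N\ge3$. Problem $(P_\lambda)$ is solvable for every $(\Omega,\Sigma_{\mathcal D},\Sigma_{\mathcal N})$ and every $\lambda\in(0,\Lambda)$ if and only if $s<1/2$.*

### Notation and quoted results

Write $Z=(x,y)$ with $x=(x',x_N)$ and $y\ge0$, and identify $x$ with $(x,0)$. Put $B_r^+=B_r\cap\{x_N>0\}$ and $\kappa=2^{2s-1}\Gamma(s)/\Gamma(1-s)$.

**Extension** [CS, ST, CO]. Let $\mathcal X$ be the space of functions on $\Omega\times(0,\infty)$ that vanish on $\Sigma_{\mathcal D}\times(0,\infty)$ and have finite energy $\mathcal E(w)=\kappa\int y^a|\nabla w|^2$. We write $u=w(\cdot,0)$. Then $\mathcal E(w)\ge\|A^{s/2}u\|_2^2$, with equality exactly for the *extension* of $u$. The extension of a solution satisfies the mixed lateral conditions and
$$\operatorname{div}(y^a\nabla w)=0,\qquad -\kappa\lim_{y\to0}y^aw_y=\lambda u+u^q. \tag{1}$$

**Bubbles.** Let $U=U(0)(1+|x|^2)^{-\gamma}$ solve $(-\Delta)^sU=U^q$ in $\mathbb R^N$, and let $W$ be its Poisson extension. Put $W_{\varepsilon,\zeta}(Z)=\varepsilon^{-\gamma}W((Z-\zeta)/\varepsilon)$ and $W_\varepsilon=W_{\varepsilon,0}$, and similarly for $U$. The Kelvin invariance $W(Z)=|Z|^{-2\gamma}W(Z/|Z|^2)$ and Caccioppoli's inequality give
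$$W\asymp(1+|Z|)^{-2\gamma},\qquad \lim_{|Z|\to\infty}|Z|^{2\gamma}W=U(0),\qquad \int_{|Z|>R}y^a|\nabla W|^2\asymp R^{-2\gamma}\quad(R\ge1). \tag{2}$$

**Stability** [CFW]. For $u\in\dot H^s(\mathbb R^N)$,
$$\|u\|_{\dot H^s}^2-S\|u\|_p^2\ge c\inf_{\alpha,\varepsilon,\zeta}\|u-\alpha U_{\varepsilon,\zeta}\|_{\dot H^s}^2 .$$

**Local theory** [JLX]. Consider nonnegative weak solutions of $\operatorname{div}(y^a\nabla w)=0$, $-\lim y^aw_y=Vw$, with $V$ bounded. They satisfy Harnack and Hölder estimates up to $y=0$. Nonnegative supersolutions are either identically zero or positive up to $y=0$. Every nonzero nonnegative solution of (1) on $\mathbb R^{N+1}_+$ with $\lambda=0$ and locally finite energy is some $W_{\varepsilon,\zeta}$.

## 2. Proof of Theorem 1

Put
$$\mathcal D(w)=\mathcal E(w)-S_+\|u\|_p^2,\qquad \mathcal L(w)=\int y^aw^2+\int u^2 .$$
Let $\mathcal E_0$ and $\mathcal D_0$ denote the corresponding Euclidean functionals on $\mathcal Q=\{x_N>0,\ y>0\}$. Even reflection gives $\mathcal D_0\ge0$.

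### 2.1. Localization and compactness

**Lemma 3.** *Suppose that $S'\|u\|_p^2\le\mathcal E(w)+C\mathcal L(w)$ for all $w\in\mathcal X$ whose support has sufficiently small diameter. Then*
$$S'\|u\|_p^2\le\|A^{s/2}u\|_2^2+C'\|u\|_2^2\qquad\text{for all }u\in D(A^{s/2}). \tag{3}$$

*Proof.* Take a finite smooth partition $\sum\chi_i^2=1$ on $\overline\Omega\times[0,\infty)$ in which one function vanishes near $y=0$ and the others have small support. Then
$$\|u\|_p^2\le\sum\|\chi_iu\|_p^2,\qquad \sum\mathcal E(\chi_iw)\le\mathcal E(w)+C\int y^aw^2 .$$
If $w$ is the extension of $u$, separation of variables gives $\int y^aw^2=C\langle A^{s-1}u,u\rangle\le C\|u\|_2^2$. ∎

Flattening the boundary shows that (3) holds for every $S'<S_+$.

Suppose that $\lambda<\Lambda$ and $S_\lambda<S_+$; then $S_\lambda>0$. Let $u_n\rightharpoonup u$ be a minimizing sequence with $\|u_n\|_p=1$, and put $t=\|u\|_p^p$. The Brezis–Lieb lemma, compactness in $L^2$, and (3) applied to $u_n-u$ give
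$$S_\lambda\ge S_\lambda t^{2/p}+S_+(1-t)^{2/p}.$$
Hence $t=1$ and $u$ is a minimizer. Replacing its extension $w$ by $|w|$, we may assume $u\ge0$. A multiple of $u$ solves the equation, and it is positive by the local theory.

Let $\varphi_1>0$ be the first eigenfunction. Testing the equation with $\varphi_1$ excludes solutions for $\lambda\ge\Lambda$. Using $\varphi_1$ in the quotient gives $S_\lambda\le(\Lambda-\lambda)|\Omega|^{2s/N}$ for $\lambda<\Lambda$, which is the stated bound on $\lambda_*$.

### 2.2. Energy near a boundary bubble

In Fermi coordinates centred at $\xi\in\partial\Omega$ we have $g^{iN}=\delta_{iN}$ and, for $i,j<N$,
$$g^{ij}=\delta_{ij}+2x_N\mathrm{II}_{ij}+O(|x|^2),\qquad \sqrt g=1-(N-1)H(\xi)x_N+O(|x|^2),$$
where $\operatorname{tr}\mathrm{II}=(N-1)H(\xi)$.

For $4\varepsilon\le\delta\le1$, put $\mathcal Q_\delta=\mathcal Q\cap\{|Z|<\delta\}$ and
$$\beta=(N-1)\kappa\int_{\mathcal Q_\delta}y^ax_N(\partial_NW_\varepsilon)^2,\qquad M=\int_{\mathcal Q_\delta}y^aW_\varepsilon^2,\qquad L=\int_{B_\delta^+}U_\varepsilon^2 .$$
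Summing (2) over dyadic annuli gives
$$\beta\le C\varepsilon\int_1^{\delta/\varepsilon}r^{-2\gamma}dr,\qquad M\asymp\varepsilon^2\int_1^{\delta/\varepsilon}r^{1-2\gamma}dr,\qquad L\asymp\varepsilon^{2s}\int_1^{\delta/\varepsilon}r^{2s-1-2\gamma}dr, \tag{4}$$
and
$$\varepsilon^2+\int_{\mathcal Q_\delta}y^a|Z|^2|\nabla W_\varepsilon|^2+\int_{B_\delta^+}|x|^2U_\varepsilon^p\le CM. \tag{5}$$

**Lemma 4.** *Let $w$ be supported in $\{|Z|\le\delta\}$ in these coordinates. Suppose that $w=W_{\varepsilon,\zeta}+v$ on $\mathcal Q$, with $\zeta_N=0$ and $|\zeta|\le\varepsilon\le\delta/4$. If $\delta$ and $E=\mathcal E_0(v)$ are small, then, uniformly in $\xi$,*
$$\mathcal D(w)=\mathcal D_0(w)-H(\xi)\beta+O\big(M+\sqrt{ME}+\delta E\big).$$

*Proof.* In this proof $W$ and $U$ stand for $W_{\varepsilon,\zeta}$ and $U_{\varepsilon,\zeta}$. Estimate (5) still holds for them. Since $v=-W$ outside $\mathcal Q_\delta$, (2) gives
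$$(\varepsilon/\delta)^{2\gamma}\le CE. \tag{6}$$

The metric coefficients differ from the Euclidean ones by $O(|x|)$. By (5), replacing $w$ by $W$ in $\mathcal E-\mathcal E_0$, integrated over $\mathcal Q_\delta$, costs $O(\sqrt{ME}+\delta E)$.

The same is true in $\int(\sqrt g-1)|u|^p$. Indeed, $\big||u|^p-U^p\big|\le C(U^{p-1}|v|+|v|^p)$, and
$$\int_{B_\delta^+}|x|U^{p-1}|v|\le\Big(\int_{B_\delta^+}|x|^2U^p\Big)^{1/2}\Big(\int U^{p-2}v^2\Big)^{1/2}\le C\sqrt{ME}.$$

The $O(|x|^2)$ terms of the metric contribute $O(M)$. The derivative of $t\mapsto S_+t^{2/p}$ at $t=\int_{x_N>0}U^p$ equals $2/p$. Linearizing this function causes a further error $O(\varepsilon\sqrt E+\varepsilon^2)$, which is admissible by (5).

By radial symmetry about $\zeta$, the terms $2x_N\mathrm{II}_{ij}\partial_iW\partial_jW$ and $(N-1)H(\xi)x_N(\partial_NW)^2$ have the same integral. Here and below, moving the centre of the region of integration from $0$ to $\zeta$ costs $O(\delta E)$, by (6). Up to admissible errors, $\mathcal D(w)-\mathcal D_0(w)$ therefore equals
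$$(N-1)H(\xi)\Big[\kappa\int_{\mathcal Q_\delta}y^ax_N\big((\partial_NW)^2-|\nabla W|^2\big)+\frac2p\int_{B_\delta^+}x_NU^p\Big].$$
Finally, test the equation of $W$ with $x_N^2\partial_NW$ times a cutoff at scale $\delta$. By (6),
$$\kappa\int_{\mathcal Q_\delta}y^ax_N\big(2(\partial_NW)^2-|\nabla W|^2\big)+\frac2p\int_{B_\delta^+}x_NU^p=O(\delta E).$$
Substituting this into the previous expression proves the lemma. ∎

### 2.3. Upper bounds for $\lambda_*$

Fix $\xi\in\Sigma_{\mathcal N}$ and a small $\delta$. Take $w=\chi W_\varepsilon\in\mathcal X$, where $\chi$ is a cutoff at scale $\delta$. Both $E$ and $\mathcal D_0(w)$ are $O(\varepsilon^{2\gamma})$. By Lemma 4,
$$\mathcal D(w)-\lambda\|u\|_2^2=-H(\xi)\beta-\lambda\|u\|_2^2+O\big(\varepsilon^2|\log\varepsilon|+\varepsilon^{2\gamma}\big). \tag{7}$$
Here $\|u\|_2^2=O(L)$ always, and $\|u\|_2^2\sim L$ when $N\ge4s$.

The right side of (7) tends to $0$, so $S_\lambda\le S_+$ for every $\lambda$. Thus $S_\lambda=S_+$ for $\lambda<\lambda_*$. A minimizer at such a $\lambda$ would give $S_{\lambda'}<S_+$ for $\lambda<\lambda'<\lambda_*$, so none exists.

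If (7) is negative for some $\varepsilon$, then $S_\lambda<S_+$. We check this in each case.

*Case $s>1/2$, $N\ge3$, $H(\xi)>0$.* Here $2\gamma>1$. So $\beta/\varepsilon$ has a positive limit, and all other terms are $o(\varepsilon)$. Hence $\lambda_*=-\infty$.

*Case $s<1/2$, or $N\ge4s$ and $H(\xi)=0$.* By (4), the right side of (7) equals $-(\lambda+o(1))L$. This proves (b).

*Case $s=1/2$.* The error in (7) is $o(L)$, and $W=U(0)((1+y)^2+|x|^2)^{-(N-1)/2}$. For $N\ge3$, direct integration gives
$$\frac{\beta}{U(0)^2\varepsilon}\to\frac{(N-1)^3\pi^{\frac{N-1}2}\Gamma(\frac{N-1}2)}{2(N-2)\,N!},\qquad \frac{L}{U(0)^2\varepsilon}\to\frac{\pi^{\frac N2}\Gamma(\frac N2-1)}{2\,(N-2)!}.$$
For $N=2$ these two quantities are asymptotic to $\frac\pi4|\log\varepsilon|$ and $\pi|\log\varepsilon|$. In all cases $\beta/L\to c_N$, which proves (c).

### 2.4. The converse in (a)

Assume that $s\le1/2$, or $N=2$, or $H_*\le0$. We prove (3) with $S'=S_+$, which gives $\lambda_*>-\infty$.

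We first note that every compactly supported $w$ on $\mathcal Q$ satisfies
$$\mathcal E_0(w-\alpha W_{\varepsilon,\zeta})\le C\mathcal D_0(w)\quad\text{for some }\alpha,\varepsilon,\zeta\text{ with }\zeta_N=0. \tag{8}$$
To see this, reflect $w$ evenly. Split it orthogonally into the Poisson extension of its trace and a function with zero trace. The stability theorem then gives (8) for the reflected function, without the condition on $\zeta_N$. By symmetry, the bubble centred at the mirror image of $\zeta$ is equally close to $w$. The distance between two translates of a bubble increases with the distance between their centres, because $\int U^qU(\cdot-\zeta)$ decreases in $|\zeta|$. So projecting $\zeta$ onto $\{x_N=0\}$ at most triples the distance to $w$. This proves (8).

Suppose now that (3) fails for $S'=S_+$. By Lemma 3 there are $w=w_n\in\mathcal X$, with supports of diameter at most $1/n$, such that
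$$\mathcal D(w)<-n\mathcal L(w). \tag{9}$$
Each support meets both $\{y=0\}$ and the lateral boundary, since otherwise $\mathcal D(w)\ge0$. It therefore lies in $\{|Z|\le\delta\}$ in some Fermi chart, with $\delta=O(1/n)$. Moreover $\mathcal D_0(w)=o(\mathcal E_0(w))$.

By (8), after multiplication by a constant, $w$ is within $o(1)$ of a bubble $W_{\varepsilon,\zeta}$ with $\varepsilon=o(\delta)$ and $|\zeta|=O(\delta)$. Recentre the chart at the boundary point $\xi$ with coordinates $\zeta$, enlarging $\delta$ by a constant factor. On the support, the differential of the change of chart is within $o(1)$ of a rotation. So $w$ is within $o(1)$ of $W_\varepsilon$ in the new chart. Applying (8) again and renormalizing, we obtain the hypotheses of Lemma 4 with $E\le C\mathcal D_0(w)\to0$. Hence
$$\mathcal D(w)\ge cE-CM-H(\xi)\beta .$$

We claim that $H(\xi)\beta\le C(M+L+\delta E)$.

- If $s\le1/2$, then $\beta\le CL$ by (4).
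- If $N=2$ and $s>1/2$, then $2\gamma<1$. By (4) and (6), $\beta\le C\delta(\varepsilon/\delta)^{2\gamma}\le C\delta E$.
- Suppose that $H_*\le0$. If $\operatorname{dist}(\xi,\Sigma_{\mathcal N})>2\varepsilon$, then $v=-W_{\varepsilon,\zeta}$ on $\{x_N=0,\ |x'|<\varepsilon<y<2\varepsilon\}$. After rescaling, the trace inequality would give $E\ge c$, which is false for large $n$. Therefore $H(\xi)\le C\varepsilon$. By (5) and Cauchy–Schwarz, both $\varepsilon$ and $\beta$ are $O(\sqrt M)$.

This proves the claim. Hardy's and Hölder's inequalities applied to $v$ give $M+L\le C\mathcal L(w)+C\delta^{2s}E$. Thus $\mathcal D(w)\ge-C\mathcal L(w)$ for large $n$, contradicting (9). Theorem 1 is proved. ∎

## 3. Preparations for Theorem 2

From now on $N\ge3$ and $1/2\le s<1$. In particular $\gamma>1/2$ and $-1<a\le0$.

### 3.1. The domains

Let $K_h$ be the closed ball of radius $1/h$ centred at $o_h=-e_N/h$, so that
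$$\partial K_h=\{x_N+\tfrac h2|x|^2=0\}.$$
Let $d(x)=\operatorname{dist}(x,K_h)$, and let $\theta(x)$ be the angle between $x-o_h$ and $e_N$.

The set $B_1\setminus K_h$ has the form $\{0<d<1,\ \theta<\Theta(d)\}$. Round its edge $\partial B_1\cap\partial K_h$, within distance $h$ of that edge, by decreasing $\Theta$ near $d=0$. This gives a smooth domain $\Omega_h$ of the same form. Put
$$\Sigma_{\mathcal N}=\partial K_h\cap B_{1-2h},\qquad \Sigma_{\mathcal D}=\partial\Omega_h\setminus\Sigma_{\mathcal N}.$$
As $h\to0$, the domain tends to $B_1^+$, with the Neumann condition on its flat face.

We write $\bar z=(z',-z_N)$, $\hat x=(x',d(x))$ and $\hat Z=(\hat x,y)$. The map $x\mapsto\hat x$ has differential $I+O(h)$.

### 3.2. Green kernels

Let $k_t^h$ be the heat kernel of $A$ on $\Omega_h$. By [ST], the extension of $A^{-s}f$ is $\int G_h(Z,z)f(z)\,dz$, where
$$G_h(Z,z)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-y^2/4t}k_t^h(x,z)\,dt. \tag{10}$$
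Define $G_B$ in the same way from the Dirichlet heat kernel $k_t^B$ of $B_1$. On $\mathbb R^N$ the same formula gives $\Phi(Z-z)$, with $\Phi(Z)=c_0|Z|^{-2\gamma}$. Put $G_+(Z,z)=\Phi(Z-z)+\Phi(Z-\bar z)$. All gradients are taken in $Z$.

**Lemma 5.**

*(i) Uniformly for small $h$,*
$$G_h\le C|Z-z|^{-2\gamma},\qquad|\partial_yG_h|\le Cy|Z-z|^{-2\gamma-2},\qquad|\nabla G_h|\le C_r|Z-z|^{-2\gamma-1},$$
*where the last bound holds for $|x|\le r<1$. The kernel $G_B$ satisfies these bounds on the whole ball, with an extra factor $e^{-cy}$.*

*(ii) As $h\to0$, $G_h(Z,z)\to G_B(Z,z)+G_B(Z,\bar z)$ together with its gradient. The convergence is locally uniform for $|x|,|z|<1$ and $Z\ne z$, up to the Neumann boundary.*

*(iii) For each $\eta>0$ there is $\rho\in(0,\frac12)$ such that, whenever $h,|Z|,|z|\le\rho$,*
$$|G_h(Z,z)-G_+(\hat Z,\hat z)|+|Z-z|\,|\nabla G_h(Z,z)-\nabla G_+(\hat Z,\hat z)|\le\eta|Z-z|^{-2\gamma}.$$

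*Proof.* (i) Functions in the form domain of $A$ extend by zero to $\mathbb R^N\setminus K_h$. By scaling, the Sobolev inequality $\|v\|_{2N/(N-2)}\le C\|\nabla v\|_2$ holds there with a constant independent of $h$. The constants in Davies's Gaussian bound ([D, Ch. 3], [Ou, Ch. 6]) depend only on this constant and on $N$. The first eigenvalue is also uniformly positive. Hence
$$k_t^h(x,z)\le Ct^{-N/2}e^{-c|x-z|^2/t-ct}.$$
For $|x|\le r$, local parabolic estimates give the same bound for $\sqrt t\,|\nabla_xk_t^h|$. For $k_t^B$ they give it on the whole ball. Integrating in (10) proves (i).

(ii) By Schauder estimates, the heat kernels subconverge for $t>0$, with their derivatives, away from the edge. Each limit satisfies the Gaussian bound and the limiting boundary conditions. Its initial datum is a unit mass at the pole, because $\int k_t^h(\cdot,z)\chi=1+O(t)$ uniformly for a cutoff $\chi$ equal to $1$ near $z$.

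The even reflection of the limit is caloric in $B_1$ and bounded for $t\ge t_0>0$. It vanishes on $\partial B_1$ off the equator, which is a null set. By uniqueness it equals $k_t^B(x,z)+k_t^B(x,\bar z)$. Dominated convergence in (10) proves (ii).

(iii) Take any sequence with $h,Z,z\to0$, and rescale about $z$ so that $|Z-z|=1$. Along a subsequence, the rescaled domains converge smoothly to $\mathbb R^N$ or to a half-space with Neumann condition. As in (ii), the heat kernels converge to the free or the reflected Gaussian. By dominated convergence, the left side in (iii) is $o(|Z-z|^{-2\gamma})$. ∎

**Regularity.** Let $u$ solve $(P_\lambda)$ on $\Omega_h$ with $0\le\lambda\le1$. Put $f=\lambda u+u^q$ and $m=\int f$.

Write $f=Vu+g$ with $g$ bounded and $V$ small in $L^{N/2s}$. By (i) and the Hardy–Littlewood–Sobolev inequality, $v\mapsto A^{-s}(Vv)$ is a contraction on $L^p$ and on any prescribed $L^t$ with $p<t<\infty$. Hence $u$ lies in every $L^t$, and so it is bounded. By (10), its extension $w$ is positive, decreasing in $y$, and continuous away from the interface.

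Suppose that $m\le C$ and that $u\le Cm$ near a point $x_0$ with $|x_0|\le3/4$. Then, for $x$ near $x_0$ and $y\le1$,
$$w+|\nabla_xw|+y^a|w_y|\le C'm. \tag{11}$$
Moreover $\nabla_xw\to\nabla u$ and $-\kappa y^aw_y\to f$ as $y\to0$.

For $s>1/2$ these facts follow directly from (i) and (10). For $s=1/2$, (i) bounds $u/m$, and hence $f/m$, in a Hölder space. Reflection across the lateral boundary in Fermi coordinates gives a conormal problem with Lipschitz coefficients, and the $C^{1,\alpha}$ Schauder estimate applies. The same reasoning applies to $G_B$ up to $\partial B_1$, using odd reflection.

### 3.3. Pohozaev identities

Let $(X,\phi)$ be either $(e_N,0)$ or the pair
$$X=\phi Z-\tfrac h2|Z|^2e_N,\qquad \phi=1+hx_N. \tag{12}$$
In both cases $\partial_iX_j+\partial_jX_i=2\phi\delta_{ij}$ and $\operatorname{div}(y^aX)=2(\gamma+1)\phi y^a$. It follows that the field
$$J=y^a\Big[(X\cdot\nabla w+\gamma\phi w)\nabla w-\tfrac12|\nabla w|^2X-\tfrac\gamma2w^2\nabla\phi\Big]$$
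is divergence free.

Put $F(u)=\lambda u^2/2+u^p/p$ and
$$P(x_0,r)=\kappa\int_{|Z-x_0|=r}J\cdot\mathbf n+\int_{|x-x_0|=r}F(u)\,X\cdot\mathbf n ,$$
where both integrals are restricted to $x\in\Omega_h$. By the regularity above, the outward flux density of $\kappa J$ through $y=0$ is
$$f\,(X\cdot\nabla u+\gamma\phi u)=\operatorname{div}_x(F(u)X)-s\lambda\phi u^2 .$$
The divergence theorem therefore gives
$$P(x_0,r)=0\qquad\text{for }X=e_N\text{ and }\overline{B_r(x_0)}\subset\Omega_h. \tag{13}$$

On $\Sigma_{\mathcal N}$ the outer normal is $\nu=-(e_N+hx)$. There the pair (12) satisfies $X\cdot\nu=\frac h2\phi y^2$ and $\partial_\nu\phi=-h\phi$. Let $\rho<1/2$ and $T=(\Sigma_{\mathcal N}\times(0,\infty))\cap\{|Z|<\rho\}$. For this pair we obtain
$$P(0,\rho)=s\lambda\int_{\Omega_h\cap B_\rho}\phi u^2-\frac{\kappa h}4\int_T\phi\,y^a\big(2\gamma w^2-y^2|\nabla w|^2\big). \tag{14}$$

The last integrand has no pointwise sign. The next lemma gives its integral a sign in the flat model.

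**Lemma 6.** *Let $T_0=\{x_N=0,\ y>0\}$. Let $v=\int G_+(\cdot,z)g(z)\,dz$, where $g\ge0$ is bounded and compactly supported. Then*
$$\int_{T_0}y^{a+2}|\nabla v|^2\le b^2\int_{T_0}y^av^2,\qquad\text{where } b^2=(1-s)\big(\gamma+\tfrac32\big)<2\gamma .$$

*Proof.* The normal derivative of $v$ vanishes on $T_0$. Since $r^{-2\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty\alpha^{\gamma-1}e^{-\alpha r^2}d\alpha$, the restriction of $v$ to $T_0$ is a positive superposition of Gaussians $e^{-\alpha(|x'-z'|^2+y^2)}$.

Take two such Gaussians $g_1,g_2$ and put $\sigma=\alpha_1+\alpha_2$. Under the probability measure proportional to $y^ag_1g_2$, the variables $x'$ and $y$ are independent. The means of $y^2$, $y^4$ and $(x'-z_1')\cdot(x'-z_2')$ are, respectively,
$$\frac{1-s}\sigma,\qquad\frac{(1-s)(2-s)}{\sigma^2},\qquad\frac{N-1}{2\sigma}-\frac{\alpha_1\alpha_2}{\sigma^2}|z_1'-z_2'|^2 .$$
Therefore
$$\frac{\int y^{a+2}\nabla g_1\cdot\nabla g_2}{\int y^ag_1g_2}=\frac{4\alpha_1\alpha_2}{\sigma^2}(1-s)\Big(\gamma+\frac32-\frac{\alpha_1\alpha_2}\sigma|z_1'-z_2'|^2\Big)\le b^2 .$$
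Clear the denominator and integrate over both superpositions. Fubini's theorem applies because $y|\nabla\Phi|\le2\gamma\Phi$, and because $\gamma>1/2$ makes $\int_{T_0}y^av^2$ finite. Finally, $b^2\le\frac\gamma2+\frac34<2\gamma$. ∎

### 3.4. Monotonicity

We use the integral form of the moving plane method (cf. [T]). Let $\lambda\ge0$. Let $w_1$ be a subsolution and $w_2$ a solution of (1) in a region $D$, both bounded and nonnegative. Suppose that $\varphi=(w_1-w_2)^+1_D$ is an admissible test function for both. Subtracting the equations gives
$$\mathcal E(\varphi)\le C\,\big\|\lambda+qw_1(\cdot,0)^{q-1}\big\|_{L^{N/2s}(\{\varphi(\cdot,0)>0\})}\,\mathcal E(\varphi). \tag{15}$$
So $w_1\le w_2$ whenever the norm in (15) is small.

If $w_1\le w_2$, then on each component of $D$ either $w_1\equiv w_2$, or $w_1<w_2$ up to $y=0$. In a continuous family of such comparisons, strict inequality at one parameter makes the set $\{\varphi(\cdot,0)>0\}$ small in measure at nearby parameters. Hence the inequality $w_1\le w_2$ propagates along the family, as long as equality on a component is excluded.

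**Lemma 7.** *Let $u$ solve $(P_\lambda)$ on $\Omega_h$ with $\lambda\ge0$. On each sphere $\{d=r\}$, $u$ is a nonincreasing function of $\theta$. On $\{x_N\ge2/3\}$, $u$ is nonincreasing in $x_N$.*

*Proof.* Consider two families of half-spaces $\Pi$:

- $\{(x-o_h)\cdot\omega>0\}$ with $|\omega|=1$ and $\omega_N<0$, starting from $\omega=-e_N$;
- $\{x_N>t\}$ with $t\ge2/3$, starting from $t=1$.

Initially $\Omega_h\cap\Pi=\emptyset$. The reflection $\sigma$ in $\partial\Pi$ maps $\Omega_h\cap\Pi$ into $\Omega_h$, and maps $\Sigma_{\mathcal N}\cap\Pi$ into $\Sigma_{\mathcal N}$. Hence $(w-w\circ\sigma)^+1_{\Omega_h\cap\Pi}$ and its reflection both belong to $\mathcal X$, and (15) applies.

Suppose that $u=u\circ\sigma$ on a component of $\Omega_h\cap\Pi$. Then the same equality holds on the component $O$ of $\Omega_h\cap\sigma\Omega_h$ that contains it. If $x\in\Omega_h\cap\partial O$, then $\sigma x\in\partial\Omega_h\setminus K_h$, so $u(x)=u(\sigma x)=0$. This is impossible. Thus $O=\Omega_h$, and $\Omega_h$ is symmetric about $\partial\Pi$. This is also impossible, because none of these hyperplanes contains the barycentre of $\Omega_h$.

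Therefore $u\le u\circ\sigma$ on $\Omega_h\cap\Pi$ for both families. By continuity this also holds when $\omega_N=0$. Both assertions follow. ∎

## 4. Proof of Theorem 2

Suppose that the theorem fails for the domains of §3.1. Then there are solutions $u_n$ on $\Omega_n=\Omega_{h_n}$ with
$$h_n\to0,\qquad\lambda_n\ge0,\qquad\lambda_n/h_n\to0 .$$
Define $w_n$, $f_n$ and $m_n=\int f_n$ as before. We pass to subsequences freely.

We first show that $u_n$ can concentrate only at the origin. We then compare (14) with the Pohozaev identity of the limit problem.

### Step 1. The normalized limit

Put $g_n(r)=m_n^{-1}\int_{\{d=r\}}f_n$, so that $\int_0^1g_n=1$. Angular monotonicity gives
$$f_n(z)/m_n\le C|z'|^{1-N}g_n(d(z)). \tag{16}$$

Let $\mu$ be a weak limit of the probability measures $f_n\,dz/m_n$. By vertical monotonicity, these measures give mass $O(\eta)$ to $\{z_N>1-\eta\}$. By (16), for $\delta\le\eta/2$ they give mass at most $C_\eta\delta$ to $\{|z|>1-\delta,\ z_N\le1-\eta\}$. Hence $\mu(\partial B_1)=0$.

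Let $\tilde\mu$ be the sum of $\mu$ and its reflection in $\{z_N=0\}$, and put
$$\mathcal W=\int G_B(\cdot,z)\,d\tilde\mu(z)>0 .$$
By Lemma 5, $w_n/m_n\to\mathcal W$ together with gradients, locally uniformly in $\{|x|<1,\ y>0\}$. Since $w_n$ decreases in $y$,
$$w_n\ge c\,m_n\quad\text{on each compact subset of }B_1^+\times[0,\infty). \tag{17}$$
Thus $m_n\ge\int u_n^q\ge cm_n^q$, and we may assume that $m_n\to m\in[0,\infty)$.

### Step 2. A bound away from the axis

Since $2\gamma\le N-1$,
$$\int_{\{d=r\}\cap B_1}|x-z|^{-2\gamma}\,d\sigma(z)\le C\big(1+\big|\log|r-d(x)|\big|\big).$$
By Lemma 5(i), (16) and Minkowski's inequality, $u_n/m_n$ is bounded in $L^t(\{|x'|>\delta\})$ for all $t<\infty$ and $\delta>0$. Since $m_n$ is bounded, the same holds for $f_n/m_n$. A second use of Lemma 5(i) gives
$$u_n\le C_\delta m_n\qquad\text{on }\{|x'|\ge\delta\}. \tag{18}$$

### Step 3. Interior bubbles

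Call $(x_n,\varepsilon_n)$ a *bubble* if $\operatorname{dist}(x_n,\partial\Omega_n)/\varepsilon_n\to\infty$ and
$$v_n:=\varepsilon_n^\gamma w_n(x_n+\varepsilon_n\,\cdot)\to W$$
locally uniformly in the closed half-space.

Suppose that $B_{2r_n}(\xi_n)\subset\Omega_n$ and $r_n^\gamma u_n(\xi_n)\to\infty$. Then a subsequence has a bubble with $|x_n-\xi_n|\le r_n$. Indeed, rescale at a maximum point of $(r_n-|x-\xi_n|)^\gamma u_n(x)$ so that the value there becomes $1$. The rescaled traces are at most $2^\gamma$ on balls that exhaust $\mathbb R^N$. The Harnack, Hölder and Liouville theorems of [JLX] then give convergence to some $W_{\varepsilon,\zeta}$, and it remains to adjust the centre and the scale.

We claim that if $(x_n,\varepsilon_n)$ is a bubble, $B_{2r_n}(x_n)\subset\Omega_n$ and $R_n=r_n/\varepsilon_n\to\infty$, then
$$\min_{|Z-x_n|=r_n}w_n\le(U(0)+o(1))\,\varepsilon_n^\gamma r_n^{-2\gamma}. \tag{19}$$

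The proof uses moving spheres, following Li–Zhang [LZ]. If (19) fails, there is $\tau_1>1$ such that, along a subsequence, $v_n\ge\tau_1^{2\gamma}U(0)R_n^{-2\gamma}$ on $|Z|=R_n$. Fix $\tau_0\in(1,\tau_1)$. For $0<\tau\le\tau_0$ put
$$v_{n,\tau}(Z)=(\tau/|Z|)^{2\gamma}v_n(\tau^2Z/|Z|^2).$$
On $\{\tau<|Z|<R_n\}$ this is a subsolution of the equation of $v_n$, because the nonnegative linear coefficient is multiplied by $(\tau/|x|)^{4s}\le1$. It equals $v_n$ on $|Z|=\tau$. For large $n$ it is strictly smaller than $v_n$ on $|Z|=R_n$, so it is never identically equal to $v_n$.

Fix such an $n$ and let $\tau\to0$. On $y=0$, both $\int_{|x|>\tau}v_{n,\tau}^p$ and the measure of $\{v_{n,\tau}>v_n\}$ tend to $0$. So (15) gives $v_{n,\tau}\le v_n$ for small $\tau$, and this inequality propagates up to $\tau=\tau_0$. Letting $n\to\infty$ and then $|Z|\to\infty$ yields $\tau_0^{2\gamma}U(0)\le U(0)$. This contradiction proves (19).

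### Step 4. There is no blow-up in $B_1^+$

Let $\mathcal I$ be the set of points of $B_1^+$ that have no neighbourhood on which $(u_n)$ is bounded. By (18), $\mathcal I$ lies on the $x_N$-axis.

If $x_*\in\mathcal I$, then a subsequence has a bubble with $x_n\to x_*$. By (17) and (19) with a fixed radius,
$$m_n\le C\varepsilon_n^\gamma\le C\int_{B_{\varepsilon_n}(x_n)}f_n .$$
Thus $m=0$ and $\mu(\{x_*\})\ge c$, where $c$ is uniform on compact subsets of $B_1^+$. So $\mathcal I$ is locally finite. Vertical monotonicity then forces $\mathcal I\subset\{x_N\le2/3\}$.

Near the other points of $B_1^+$, Harnack's inequality and Lemma 5(i) give $u_n\le Cm_n$. Combining this with (18), and with vertical monotonicity near $e_N$, we obtain
$$u_n\le Cm_n\quad\text{outside any neighbourhood of }\mathcal I\cup\{0\}. \tag{20}$$

Suppose that $\mathcal I\ne\emptyset$, and let $x_*=t_*e_N$ be its highest point. Since $m=0$ and $\lambda_n\to0$, (20) shows that $\mu$ is supported in $\mathcal I\cup\{0\}$. Near $x_*$ we can therefore write
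$$\mathcal W=\alpha|Z-x_*|^{-2\gamma}+\Psi,$$
with $\alpha>0$ and $\Psi$ of class $C^1$ up to $y=0$.

Divide (13) by $m_n^2$ and pass to the limit, using (11). For all small $r$,
$$\int_{|Z-x_*|=r}y^a\Big(\partial_N\mathcal W\,\partial_{\mathbf n}\mathcal W-\tfrac12|\nabla\mathcal W|^2\mathbf n_N\Big)=0 .$$
The term quadratic in the singular part vanishes by oddness. The cross terms in the bracket add up to $-2\gamma\alpha r^{-2\gamma-1}\partial_N\Psi$. Letting $r\to0$ gives $\partial_N\Psi(x_*)=0$.

On the other hand, the free heat kernel has zero gradient at its pole. Hence
$$\partial_N\Psi(x_*)=\frac1{\Gamma(s)}\iint t^{s-1}\,\partial_{x_N}k_t^B(x_*,z)\,dt\,d\tilde\mu(z).$$
Every $z$ in the support of $\tilde\mu$ satisfies $z_N\le t_*$. Let $\sigma$ be the reflection in $\{x_N=t_*\}$. By the parabolic maximum principle,
$$k_t^B(\sigma x,z)-k_t^B(x,z)\ge0\qquad\text{on }B_1\cap\{x_N>t_*\};$$
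the case $z_N=t_*$ follows by continuity. Since $t_*>0$, this difference is positive on the spherical part of the boundary. Hopf's lemma gives $\partial_{x_N}k_t^B(x_*,z)<0$, and so $\partial_N\Psi(x_*)<0$.

This contradiction shows that $\mathcal I=\emptyset$.

### Step 5. Control of the $L^2$ term

We claim that
$$u_n\le Cd^{-\gamma}\quad\text{in }\Omega_n. \tag{21}$$
Otherwise, by (20) and Step 3, there is a bubble with $x_n\to0$. Put $r_n=d(x_n)/2$ and fix $R>0$. For $|Z-x_n|=r_n$ and $|z-x_n|\le R\varepsilon_n$, Lemma 5(iii) gives
$$G_{h_n}(Z,z)\ge c_0\big(1+5^{-2\gamma}-o(1)\big)r_n^{-2\gamma},$$
where the term $5^{-2\gamma}$ comes from the reflected pole. Hence
$$\min_{|Z-x_n|=r_n}w_n\ge\big(1+5^{-2\gamma}-o(1)\big)\,\varepsilon_n^\gamma r_n^{-2\gamma}\,c_0\int_{B_R}U^q .$$
Since $U=\Phi*U^q$, we have $c_0\int_{\mathbb R^N}U^q=U(0)$. For large $R$ the last display contradicts (19). This proves (21).

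By (21), the potential $\lambda_n+u_n^{q-1}$ is at most $Cd^{-2s}$. Let $\pi(x)$ be the point of $K_{h_n}$ nearest to $x$. For $|x|\le1/4$,
$$u_n(x)\le Cw_n(x,d(x)/8)\le Cw_n(\pi(x),d(x)).$$
The first inequality is the Harnack inequality of [JLX] at scale $d(x)$. The second is the classical Harnack inequality up to a Neumann boundary.

Let $\|\cdot\|_T$ be the norm of $L^2(T,y^a)$. If $|x|<\rho/2$, then $(\pi(x),d(x))\in T$. Moreover $y^a\ge1$ on $T$. Using (20) for $|x|\ge\rho/2$, we conclude that
$$\int_{\Omega_n\cap B_\rho}u_n^2\le C\|w_n\|_T^2+C_\rho m_n^2. \tag{22}$$

### Step 6. The sign of the boundary term

Take a small $\eta>0$, and let $\rho$ be given by Lemma 5(iii). Put
$$v=\int_{\Omega_n\cap B_{\rho/2}}G_+(\cdot,\hat z)f_n(z)\,dz .$$
By (20), $f_n\le C_\rho m_n$ outside $B_{\rho/2}$. Since $y\le|Z-z|$, Lemma 5 gives, for $Z\in T$,
$$|w_n(Z)-v(\hat Z)|+y\,|\nabla w_n(Z)-\nabla v(\hat Z)|\le C\eta\,v(\hat Z)+C_\rho m_n,$$
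where $C$ does not depend on $\rho$.

On the part of $T_0$ outside the image of $T$ we have $v\le Cm_n|Z|^{-2\gamma}$. As $\gamma>1/2$, the weighted $L^2$ norm of $v$ there is at most $C_\rho m_n$. Lemma 6 now yields
$$\|y\nabla w_n\|_T\le(b+C\eta+o(1))\|w_n\|_T+C_\rho m_n .$$
Recall that $b^2<2\gamma$ and that $\phi\to1$ uniformly. We may therefore fix $\eta$, and with it $\rho$, so that for large $n$
$$\int_T\phi\,y^a\big(2\gamma w_n^2-y^2|\nabla w_n|^2\big)\ge c\|w_n\|_T^2-Cm_n^2. \tag{23}$$

### Step 7. Conclusion

Let $P_n$ be the left side of (14) for $w_n$. By (22) and (23),
$$P_n\le(C\lambda_n-ch_n)\|w_n\|_T^2+C(\lambda_n+h_n)m_n^2 .$$
Since $\lambda_n=o(h_n)$ and $h_n\to0$,
$$\limsup_{n\to\infty}P_n/m_n^2\le0. \tag{24}$$

We now compute this limit directly. By (20) and Lemma 5, $u_n/m_n\to\mathcal W(\cdot,0)$ pointwise and boundedly away from the origin. Hence
$$\tilde\mu=m^{q-1}\mathcal W(\cdot,0)^q\,dx\qquad\text{on }B_1\setminus\{0\}.$$
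By (11) and dominated convergence, $P_n/m_n^2$ converges to a limit $P_\infty$. This limit is the expression $P(0,\rho)$ for $\mathcal W$ on $\{x_N>0\}$, with $X=Z$, $\phi=1$ and $F=m^{q-1}\mathcal W^p/p$.

The function $\mathcal W$ is even in $x_N$, vanishes on $\partial B_1\times(0,\infty)$, and decays exponentially in $y$. Apply the computation of §3.3 to it on $(B_1\times(0,\infty))\cap\{|Z|>\rho\}$. The nonlinearity is purely critical, so there is no volume term. We obtain
$$2P_\infty=\frac\kappa2\int_{\partial B_1\times(0,\infty)}y^a|\nabla\mathcal W|^2 .$$
The right side is positive by Hopf's lemma. This contradicts (24) and proves Theorem 2. ∎

## References

[AM] Adimurthi, G. Mancini, *The Neumann problem for elliptic equations with critical nonlinearity*, in Nonlinear Analysis, Scuola Norm. Sup., Pisa, 1991, 9–25.

[CS] L. Caffarelli, L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. Partial Differential Equations 32 (2007), 1245–1260.

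[CFW] S. Chen, R. L. Frank, T. Weth, *Remainder terms in the fractional Sobolev inequality*, Indiana Univ. Math. J. 62 (2013); arXiv:1205.5666.

[CMOV] E. Colorado, G. Molica Bisci, A. Ortega, L. Vilasi, *Nonlocal critical problems with mixed boundary conditions and nearly resonant perturbations*, arXiv:2509.25581.

[CO] E. Colorado, A. Ortega, *The Brezis–Nirenberg problem for the fractional Laplacian with mixed Dirichlet–Neumann boundary conditions*, J. Math. Anal. Appl. 473 (2019); arXiv:1805.10093. Numbering refers to the arXiv version.

[D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[JLX] T. Jin, Y. Y. Li, J. Xiong, *On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions*, J. Eur. Math. Soc. 16 (2014); arXiv:1111.1332, Theorem 1.5 and §2.2.

[JS] Z.-F. Jin, H.-R. Sun, *Fractional semilinear Neumann problem with critical nonlinearity*, Turkish J. Math. 47 (2023).

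[LZ] Y. Y. Li, L. Zhang, *Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations*, J. Anal. Math. 90 (2003), 27–87.

[Or] A. Ortega, *Concave-convex critical problems for the spectral fractional Laplacian with mixed boundary conditions*, Fract. Calc. Appl. Anal. 26 (2023), 305–335.

[OVW] A. Ortega, L. Vilasi, Y. Wang, *Positive solutions for a weighted critical problem with mixed boundary conditions*, arXiv:2412.11497.

[Ou] E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.

[ST] P. R. Stinga, J. L. Torrea, *Extension problem and Harnack's inequality for some fractional operators*, Comm. Partial Differential Equations 35 (2010), 2092–2122.

[T] S. Terracini, *Symmetry properties of positive solutions to some elliptic equations with nonlinear boundary conditions*, Differential Integral Equations 8 (1995), 1911–1922.

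[U] N. S. Ustinov, *On the solvability of a critical semilinear problem with the spectral Neumann fractional Laplacian*, St. Petersburg Math. J. 33 (2022), 141–153.

[Wa] X.-J. Wang, *Neumann problems of semilinear elliptic equations involving critical Sobolev exponents*, J. Differential Equations 93 (1991), 283–310.
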